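\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}
\usepackage[shortlabels]{enumitem}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dV}{\,\mathsf{dV}}
\newcommand{\dA}{\,\mathsf{dA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Bordism invariance for spaces of metrics with mean convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a surgery theorem for the space of positive scalar curvature metrics with mean convex boundary on a compact manifold. It includes the attachment of handles of codimension two.

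We deduce that, in dimensions at least six, the weak homotopy type of this space is determined by a relative bordism class. The fundamental groups of the boundary components enter only through their images in that of the manifold. In particular, all simply connected spin manifolds with connected boundary have the same space of metrics as the disk, up to weak equivalence.

Finally, we obtain simply connected manifolds for which infinitely many homotopy groups of this space are nontrivial.
\end{abstract}

\keywords{Positive scalar curvature, mean convex boundary, spaces of metrics, surgery, bordism, conformal Laplacian}

\maketitle

\section{Introduction}

For a compact manifold $M$ of dimension $n$, let $\RR(M)$ be the space of Riemannian metrics on $M$ with $\scal>0$ whose boundary has mean curvature $H\ge0$. It carries the $C^\infty$-topology. B\"ar and Hanke \cite[Cor.~4.3]{BH} showed that its weak homotopy type is unchanged if one asks instead for a minimal, convex, totally geodesic or doubling boundary. They also found nontrivial homotopy groups of $\RR(M)$ when $M$ has a factor of infinite $K$-area \cite[Sec.~4.6]{BH}. This leads to the question which features of $M$ the space $\RR(M)$ depends on.

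For closed manifolds, Chernysh \cite{Ch} and Walsh \cite{W1} refined the surgery theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY} to a statement about spaces of metrics. As a consequence, the homotopy type is an invariant of bordism over the tangential $2$-type, see Ebert--Frenck \cite{EF}. Walsh \cite{W2} treated metrics of product form near the boundary. For these the boundary must itself have positive scalar curvature, so that its own fundamental group matters.

Mean convexity is more flexible. Lawson and Michelsohn \cite{LM} discovered that it survives the attachment of handles of codimension two, and Frenck \cite{F} used surgery to study the existence of metrics in $\RR(M)$. Spaces of metrics with Yamabe positive boundary are considered in \cite{Yam}.

Our main result, Theorem~\ref{bordism}, says that for $n\ge6$ the weak homotopy type of $\RR(M)$ is determined by a class
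\[
[M]\in\Omega_n\big(Z,\,Z_1\sqcup\dots\sqcup Z_k\big).
\]
Here $Z$ is the tangential $2$-type of $M$, and $Z_j$ is the covering of $Z$ given by the image of the fundamental group of the $j$-th boundary component. There is no assumption on spin structures or on the groups involved. If the pair $(M,\partial M)$ is $1$-connected, the bordism group vanishes and only $Z$ is left. For instance,
\[
\RR(M)\simeq\RR(D^n)
\]
for every simply connected spin manifold $M$ with nonempty connected boundary, whatever the topology of that boundary. Here and below, $\simeq$ denotes a zigzag of weak homotopy equivalences.

This falls short of computing the homotopy type. In particular, we do not decide whether $\RR(D^n)$ is contractible. We show that this one question settles the matter for all simply connected spin manifolds with connected boundary.

The analytic input is Theorem~\ref{surgery}. Its proof is conformal, in the tradition of \cite{SY}, and does not use the bending of hypersurfaces. We first replace the two pointwise inequalities by the positivity of one quadratic form. Hardy's inequality then lets us standardize the metric near the core of the surgery. Finally, we open the core into an end and deform this end into a cylinder, which looks the same before and after the surgery. The intermediate ends are modelled on the products of hyperbolic spaces and spheres used by Ammann, Dahl and Humbert \cite{ADH} for the Yamabe invariant.

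Section~\ref{sec:surgery} contains the surgery theorem. In Section~\ref{sec:bordism} we combine it with handle trading, following the pattern of the closed case, to prove bordism invariance. Applications are given in Section~\ref{sec:appl}.

\section{Spaces of metrics under surgery}\label{sec:surgery}

In this section $M$ is a compact manifold of dimension $n\ge3$, whose boundary may be empty. As in \cite{BH}, we put $H=\frac1{n-1}\mathrm{tr}\,\II$, with the sign for which Euclidean balls have $H>0$.

We use the usual criterion for a continuous injection $X\to Y$ to be a weak homotopy equivalence: every map of pairs $(D^m,\partial D^m)\to(Y,X)$, $m\ge0$, is homotopic through maps of pairs to a map into $X$. Some of our spaces are colimits of sequences of closed inclusions of metrizable spaces. A compact subset of such a space lies in one term of the sequence.

\subsection{A conformal reformulation}

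Put $a=4\frac{n-1}{n-2}$ and
\[
Q_g(u)=\int_M\big(a|du|_g^2+\scal_g\,u^2\big)\dV_g+2(n-1)\int_{\partial M}H_g\,u^2\dA_g .
\]
Let $\Delta_g=d^*d$ and let $\nu$ be the interior unit normal. For $\hat g=\varphi^{4/(n-2)}g$ we have the standard formulas
\begin{equation}\label{conf}
\begin{gathered}
\scal_{\hat g}=\varphi^{-\frac{n+2}{n-2}}\big(a\Delta_g\varphi+\scal_g\,\varphi\big),\qquad
H_{\hat g}=\varphi^{-\frac{n}{n-2}}\big(-\tfrac2{n-2}\partial_\nu\varphi+H_g\varphi\big),\\
Q_{\hat g}(u)=Q_g(\varphi u).
\end{gathered}
\end{equation}
Let $\PP(M)$ be the space of metrics with $Q_g(u)>0$ for all $u\ne0$ in the Sobolev space $W^1(M)$. The terms of order zero are compact on $W^1(M)$. Hence the condition is equivalent to $Q_g(u)\ge\delta\|u\|_{W^1}^2$ for some $\delta>0$. The following observation is standard.

\begin{lemma}\label{RP}
The inclusion $\RR(M)\hookrightarrow\PP(M)$ is a weak homotopy equivalence.
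\end{lemma}

\begin{proof}
For $g\in\PP(M)$ the problem
\[
a\Delta_g\varphi+\scal_g\,\varphi=1\ \text{ on }M,\qquad -\tfrac2{n-2}\partial_\nu\varphi+H_g\varphi=0\ \text{ on }\partial M
\]
has a unique solution $\varphi_g$. It is smooth and depends continuously on $g$. Testing with its negative part gives $\varphi_g\ge0$. The strong maximum principle and Hopf's lemma then give $\varphi_g>0$. By \eqref{conf}, the homotopy
\[
(g,s)\mapsto(1-s+s\varphi_g)^{4/(n-2)}g
\]
preserves both $\PP(M)$ and $\RR(M)$, and it ends in $\RR(M)$.
\end{proof}

\subsection{Standard form near the core}

Let $A$ and $B$ be unit round spheres or closed hemispheres, at most one of them a hemisphere. Let
\[
\dim A=p,\qquad \dim B=q-1,\qquad p+q=n.
\]
Denote by $\bar B=\{ry\mid 0\le r\le1,\ y\in B\}\subset\R^q$ the cone over $B$. It is a disk or a half-disk. Define $\bar A$ likewise.

\begin{definition}
A \emph{surgery datum} is an embedding $A\times\bar B\hookrightarrow M$ such that the preimage of $\partial M$ is
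\begin{enumerate}[$\triangleright$]
\item empty, if $A$ and $B$ are spheres;
\item the product of $A$ with the flat face of $\bar B$, if $B$ is a hemisphere;
\item $\partial A\times\bar B$, if $A$ is a hemisphere.
\end{enumerate}
Its \emph{core} is $S=A\times\{0\}$.
\end{definition}

We fix a surgery datum with $q\ge3$. We extend the radial coordinate $r$ to a positive smooth function on $M\setminus S$ which exceeds $1$ outside $A\times\bar B$. With respect to any fixed metric on $M$,
\begin{equation}\label{hardy}
\int_M\frac{u^2}{r^2}\dV+\int_{\partial M}\frac{u^2}{r}\dA\le C\|u\|_{W^1}^2 .
\end{equation}
To see this, note first that $C_c^\infty(M\setminus S)$ is dense in $W^1(M)$, because a cutoff at distance $\varepsilon$ from $S$ has energy $O(\varepsilon^{q-2})$. Here and below, test functions need not vanish on the boundary. The first term in \eqref{hardy} is bounded by Hardy's inequality along the rays of $\bar B$, as $q\ge3$. For the second, extend $-\nu$ to a smooth vector field $X$ on $M$ and apply the divergence theorem to $u^2X/r$. This bounds the boundary integral by $C\int_M(u^2/r^2+|u||du|/r)\dV$.

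Let $\PP(M;S)$ be the colimit, over $T\in\mathbb N$, of the spaces
\[
\big\{g\in\PP(M)\ \big|\ g=\kappa\, g_A+dr^2+r^2g_B\text{ on }\{r\le e^{-T}\}\text{ for some constant }\kappa>0\big\}.
\]

\begin{proposition}\label{core}
The map $\PP(M;S)\to\PP(M)$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Let $g\colon(D^m,\partial D^m)\to(\PP(M),\PP(M;S))$ be given. Fix a smooth function $\chi\colon\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $L\ge1$ put $\chi_L=\chi(-L^{-1}\log r)$ and
\[
g_L(\xi,s)=(1-s\chi_L)\,g(\xi)+s\chi_L\,(g_A+dr^2+r^2g_B),\qquad s\in[0,1].
\]
If $s=1$ or $\xi\in\partial D^m$, these metrics have the required form on a common neighborhood of $S$. It remains to show that all $g_L(\xi,s)$ lie in $\PP(M)$ when $L$ is large.

In the following, constants are independent of $\xi$, $s$ and $L$. The metrics $g_L(\xi,s)$ are uniformly equivalent to a fixed metric, with respect to which
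\[
|d\chi_L|\le \frac{C}{Lr},\qquad |\nabla^2\chi_L|\le\frac C{Lr^2}.
\]
Scalar curvature is linear in the second and quadratic in the first derivatives of the metric. Mean curvature is linear in the first derivatives. Therefore
\begin{equation}\label{bounds}
|\scal_{g_L(\xi,s)}|\le C+\frac{C}{Lr^2},\qquad |H_{g_L(\xi,s)}|\le C+\frac C{Lr}.
\end{equation}

Suppose that there are $L_i\to\infty$, metrics $g_i=g_{L_i}(\xi_i,s_i)$ and functions $u_i$ with $\|u_i\|_{W^1}=1$ and $Q_{g_i}(u_i)\le0$. After passing to a subsequence, $\xi_i\to\xi$, and $u_i\to u$ weakly in $W^1(M)$ and strongly in $L^2(M)$ and $L^2(\partial M)$. Moreover, $g_i\to g(\xi)$ smoothly on compact subsets of $M\setminus S$.

By \eqref{bounds}, each coefficient of order zero in $Q_{g_i}$ is a sum of two functions. The first is uniformly bounded and converges almost everywhere to the corresponding coefficient of $Q_{g(\xi)}$. The second contributes $O(1/L_i)$ to $Q_{g_i}(u_i)$, by \eqref{hardy}. So the terms of order zero in $Q_{g_i}(u_i)$ converge to those in $Q_{g(\xi)}(u)$.

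If $u=0$, this forces $\|du_i\|_{L^2}\to0$, contrary to the normalization. If $u\ne0$, we use weak lower semicontinuity of the gradient term on $\{r\ge\varepsilon\}$ and let $\varepsilon\to0$. This gives $Q_{g(\xi)}(u)\le0$, contrary to $g(\xi)\in\PP(M)$.
\end{proof}

\subsection{Deformations of the end}

The coordinate $t=-\log r$ exhibits $M_\infty=M\setminus S$ as a manifold with an end $[0,\infty)\times A\times B$. For a smooth function $\alpha$ of $t$ we consider on this end the metric
\[
e_\alpha=dt^2+e^{2\alpha}g_A+g_B .
\]
We call $\alpha$ \emph{slow} if $|\dot\alpha|\le1$ and $|\ddot\alpha|\le\frac14$. We call a metric $g$ on $M_\infty$ \emph{uniformly positive} if there is $\delta>0$ with
\[
Q_g(u)\ge\delta\int u^2\dV_g\qquad\text{for all }u\in C_c^\infty(M_\infty).
\]

\begin{lemma}\label{end}
If $\alpha$ is slow on $[T,\infty)$, then $Q_{e_\alpha}(u)\ge\frac12\int u^2\dV_{e_\alpha}$ for all smooth $u$ with compact support in $\{t>T\}$.
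\end{lemma}

\begin{proof}
The boundary of a hemisphere is the fixed set of a reflection. Hence the boundary of the end is totally geodesic, and there is no boundary term. Furthermore,
\[
\scal_{e_\alpha}=p(p-1)e^{-2\alpha}+(q-1)(q-2)-2p\ddot\alpha-p(p+1)\dot\alpha^2 .
\]
With $v=e^{p\alpha/2}u$, integration by parts in $t$ gives
\[
\int(\partial_tu)^2e^{p\alpha}\,dt=\int\Big((\partial_tv)^2+\big(\tfrac{p^2}4\dot\alpha^2+\tfrac p2\ddot\alpha\big)v^2\Big)dt .
\]
Dropping nonnegative terms and using $n=p+q$, we obtain
\[
Q_{e_\alpha}(u)\ge\int\Big((q-1)(q-2)-\frac{p(q-2)}{n-2}\,\dot\alpha^2+\frac{2p}{n-2}\,\ddot\alpha\Big)u^2\dV_{e_\alpha}.
\]
Since $p\le n-2$ and $q\ge3$, the bracket is at least $(q-2)^2-\frac12\ge\frac12$.
\end{proof}

Let $\EE_T$ be the space of uniformly positive metrics on $M_\infty$ which equal $e_{ct+b}$ on $\{t\ge T\}$ for some $c\in[0,1]$ and $b\in\R$. It carries the topology of smooth convergence on compact sets, so $c$ and $b$ are continuous functions on it. Put $\EE=\operatorname{colim}_T\EE_T$. Define $\EE^{\mathsf{cone}}$ and $\EE^{\mathsf{cyl}}$ in the same way, with the additional conditions $c=1$ and $c=b=0$, respectively.

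The next lemma says that slow changes far out on the end are harmless.

\begin{lemma}\label{far}
For each compact $K\subset\EE_T$ there is $T_1>T$ with the following property. Let $\tilde g$ be a metric on $M_\infty$ which agrees with an element of $K$ on $\{t\le T_1\}$, and which equals $e_\alpha$ on $\{t\ge T\}$ for a slow function $\alpha$. Then $\tilde g$ is uniformly positive.
\end{lemma}

\begin{proof}
Let $g_0\in K$ be uniformly positive with constant $\delta\le1$. Choose smooth functions $\chi_1,\chi_2$ of $t$ such that
\[
\chi_1^2+\chi_2^2=1,\qquad a(\dot\chi_1^2+\dot\chi_2^2)\le\delta/4,
\]
with $\chi_1=1$ for $t\le T+1$ and $\chi_1=0$ for $t\ge T(g_0)$, where $T(g_0)$ is large.

The set $\{t\le T(g_0)\}$ is compact. So there is a neighborhood $U$ of $g_0$ in $K$ such that $Q_g(v)\ge\frac\delta2\int v^2\dV_g$ for all $g\in U$ and all $v$ supported in this set. Suppose that $\tilde g$ agrees there with some $g\in U$ and equals $e_\alpha$ on $\{t\ge T\}$ with $\alpha$ slow. By Lemma~\ref{end},
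\[
Q_{\tilde g}(u)=Q_{\tilde g}(\chi_1u)+Q_{\tilde g}(\chi_2u)-a\int(\dot\chi_1^2+\dot\chi_2^2)u^2\dV_{\tilde g}\ge\frac\delta4\int u^2\dV_{\tilde g}.
\]
Cover $K$ by finitely many such neighborhoods, and let $T_1$ be the largest of the numbers $T(g_0)$.
\end{proof}

\begin{proposition}\label{ends}
The maps $\EE^{\mathsf{cone}}\to\EE$ and $\EE^{\mathsf{cyl}}\to\EE$ are weak homotopy equivalences.
\end{proposition}

\begin{proof}
Consider a family $D^m\to\EE_T$ and take $T_1$ from Lemma~\ref{far}. Choose a smooth function $\vartheta$ which vanishes for $t\le T_1$, satisfies $0\le\ddot\vartheta\le\frac14$, and has $\dot\vartheta=1$ for large $t$. For $c_0\in\{0,1\}$, replace $ct+b$ on the end by
\[
\alpha_s=ct+b+s(c_0-c)\vartheta,\qquad s\in[0,1].
\]
These functions are slow. On a common half-line they are affine with slope $(1-s)c+sc_0$. By Lemma~\ref{far} we obtain a homotopy in $\EE$. It ends at metrics with $c=c_0$, and it is constant on those which have $c=c_0$ from the start. Taking $c_0=1$ proves the first assertion.

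For the second, take $c_0=0$. This reduces us to a family with $c=0$. Apply Lemma~\ref{far} to the new family, obtaining a new $T_1$. Choose a smooth function $\zeta$ which is $0$ for $t\le T_1$ and $1$ for large $t$. Since $b$ is bounded on the family, we can arrange that all functions $\alpha_s=(1-s\zeta)b$ are slow. The resulting homotopy ends in $\EE^{\mathsf{cyl}}$ and is constant on the metrics with $b=0$.
\end{proof}

\begin{lemma}\label{blowup}
The map $g\mapsto r^{-2}g$ is a homeomorphism $\PP(M;S)\to\EE^{\mathsf{cone}}$.
\end{lemma}

\begin{proof}
We have $r^{-2}(\kappa g_A+dr^2+r^2g_B)=e_{t+b}$ with $e^{2b}=\kappa$. So the conditions on $\{t\ge T\}$ correspond to each other, and so do the topologies. By \eqref{conf} with $\varphi=r^{-(n-2)/2}$, the metric $r^{-2}g$ is uniformly positive if and only if there is $\delta>0$ with
\[
Q_g(v)\ge\delta\int_M\frac{v^2}{r^2}\dV_g\qquad\text{for all }v\in C_c^\infty(M\setminus S).
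\]
This holds for $g\in\PP(M)$ by \eqref{hardy}. Conversely, it implies $g\in\PP(M)$, because $r$ is bounded and $C_c^\infty(M\setminus S)$ is dense in $W^1(M)$.
\end{proof}

\subsection{The surgery theorem}

\begin{theorem}\label{surgery}
Let $M'$ be obtained from the compact $n$-manifold $M$ by one of the following operations:
\begin{enumerate}[(a)]
\item a surgery on a $p$-sphere in the interior, where $2\le p\le n-3$;
\item the attachment of a handle $D^\lambda\times D^{n-\lambda}$ to the boundary, where $3\le\lambda\le n-2$.
\end{enumerate}
Then $\RR(M)\simeq\RR(M')$.
\end{theorem}

\begin{proof}
In case (a) we use the given surgery datum, with $A=S^p$ and $B=S^{n-p-1}$. In case (b), the attaching map and a collar of $\partial M$ define a surgery datum with $A=S^{\lambda-1}$ and $B=S^{n-\lambda}_+$. In both cases $\dim A\ge2$ and $\dim B\ge2$.

In both cases $M'$ is diffeomorphic to the manifold obtained by replacing $A\times\bar B$ with $\bar A\times B$. For (b), note that removing the half-tube $A\times\bar B$ does not change the diffeomorphism type of $M$, and that $\bar A\times B\cong D^\lambda\times D^{n-\lambda}$.

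Thus $M'$ contains a surgery datum in which $A$ and $B$ have changed roles. Its core is $S'=\{0\}\times B$. We identify $M\setminus S$ with $M'\setminus S'$ by sending $(x,e^{-t}y)$ to $(e^{-t}x,y)$ on the end. The results above give weak homotopy equivalences
\[
\RR(M)\to\PP(M)\leftarrow\PP(M;S)\cong\EE^{\mathsf{cone}}\to\EE\leftarrow\EE^{\mathsf{cyl}},
\]
and likewise for $M'$. For both manifolds, the last space consists of the uniformly positive metrics on $M\setminus S$ which equal $dt^2+g_A+g_B$ for large $t$.
\end{proof}

\begin{remark}
Case (a) corresponds to the theorem of Chernysh and Walsh. In case (b) with $\lambda=n-2$, the boundary undergoes a surgery of codimension two. The inverse operation removes a tubular neighborhood of a neatly embedded $2$-disk from the manifold. This allows us to kill any loop of the boundary which is contractible in the manifold, without changing the weak homotopy type of the space of metrics.
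\end{remark}

\section{Bordism invariance}\label{sec:bordism}

From now on let $n\ge6$.

\begin{definition}
A \emph{type} consists of
\begin{enumerate}[$\triangleright$]
\item a fibration $Z\to BO$ with $Z$ connected, which is injective on $\pi_2$ and bijective on $\pi_i$ for $i\ge3$;
\item connected coverings $Z_j\to Z$, $j=1,\dots,k$.
\end{enumerate}
A \emph{manifold of this type} is a compact connected $n$-manifold $M$ with boundary components $N_1,\dots,N_k$, together with
\begin{enumerate}[$\triangleright$]
\item a $2$-connected lift $M\to Z$ of the map classifying the stable tangent bundle;
\item lifts $N_j\to Z_j$ of its restrictions which are surjective on $\pi_1$.
\end{enumerate}
\end{definition}

Every compact connected manifold has a type. One takes for $Z$ its tangential $2$-type, that is, the second stage of the Moore--Postnikov factorization of $M\to BO$. For $Z_j$ one takes the covering given by the image of $\pi_1(N_j)\to\pi_1(M)$. This image need not be finitely presented.

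A manifold of the given type defines a class $[M]$ in the relative bordism group $\Omega_n(Z,\bigsqcup_jZ_j)$. The equation $[M]=[M']$ means that there is a compact $(n+1)$-manifold $V$ over $Z$ with
\begin{equation}\label{V}
\partial V=M\cup(Y_1\sqcup\dots\sqcup Y_k)\cup M',
\end{equation}
where $Y_j$ is a bordism over $Z_j$ from $N_j$ to $N_j'$.

We recall the handle trading lemma of Smale and Wall \cite{Wall}. Let $W$ be a compact connected $d$-dimensional bordism from $\partial_0W$ to $\partial_1W$, which is a product along the boundaries of $\partial_0W$ and $\partial_1W$. Suppose that $(W,\partial_0W)$ is $i$-connected, that $i\le d-4$, and that a handle decomposition relative to $\partial_0W$ has no handles of index less than $i$. Then the $i$-handles can be eliminated, at the cost of new handles of index $i+2$ only.

\begin{lemma}\label{handles}
Let $(W,\partial_0W)$ be $2$-connected. Assume that
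\begin{enumerate}[(i)]
\item $d=n$ and $(W,\partial_1W)$ is $1$-connected, or
\item $d=n+1$ and $(W,\partial_1W)$ is $2$-connected.
\end{enumerate}
Then $W$ has a handle decomposition relative to $\partial_0W$ with all indices in $\{3,\dots,n-2\}$.
\end{lemma}

\begin{proof}
Working from $\partial_1W$, we eliminate all handles whose index relative to $\partial_0W$ exceeds $n-2$. Then, working from $\partial_0W$, we eliminate the handles of index $0$, $1$ and $2$. The handles created in the second step have index at most $4\le n-2$.
\end{proof}

\begin{theorem}\label{bordism}
Let $M$ and $M'$ be manifolds of dimension $n\ge6$ and of the same type. If $[M]=[M']$ in $\Omega_n(Z,\bigsqcup_jZ_j)$, then $\RR(M)\simeq\RR(M')$.
\end{theorem}

\begin{proof}
Choose $V$ as in \eqref{V}. We use the following standard fact. In a manifold of dimension at least $5$ over $Z_j$, an embedded sphere of dimension at most $2$ which is nullhomotopic in $Z_j$ has a normal framing for which the surgery can be performed over $Z_j$. The same holds for $Z$. Whenever we perform such a surgery in the interior of $Y_j$, we attach its trace to $V$. This preserves \eqref{V}.

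\smallskip
\emph{Step 1: we may assume that $(Y_j,N_j)$ and $(Y_j,N_j')$ are $1$-connected.}
We first make $Y_j$ connected by surgeries on $0$-spheres. Choose finitely many generators of $\pi_1(Y_j)$. Each such generator $y$ has the same image in $\pi_1(Z_j)$ as some $x\in\pi_1(N_j)$. Surgeries on circles representing the elements $yx^{-1}$ make $\pi_1(N_j)\to\pi_1(Y_j)$ surjective. We then do the same for $N_j'$.

\smallskip
\emph{Step 2: removing disks from $M$.}
The map $\pi_1(N_j)\to\pi_1(Y_j)$ is now a surjection of finitely presented groups. So its kernel is normally generated by finitely many loops. These loops are trivial in $\pi_1(Z)=\pi_1(M)$. By general position they bound neatly embedded $2$-disks in $M$.

The group $\pi_2(Z)$ injects into $\pi_2(BO)=\Z/2$. If it is nonzero, we choose one more disk for each $j$. It is the connected sum of a small disk parallel to $N_j$ with a $2$-sphere in $M$ which maps to the generator of $\pi_2(Z)$. All disks can be taken to be pairwise disjoint.

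Let $M^-$ be the complement of open tubular neighborhoods of these disks and of a thin open collar of $\partial M$. Denote its boundary components by $N_j^-$. Then $M=M^-\cup\bigsqcup_jC_j$, where $C_j$ is built from $N_j$ by attaching $2$-handles, or equivalently from $N_j^-$ by attaching $(n-2)$-handles. By Theorem~\ref{surgery}~(b),
\begin{equation}\label{one}
\RR(M)\simeq\RR(M^-).
\end{equation}
Since $n-2\ge4$, the inclusions $M^-\subset M$ and $N_j^-\subset C_j$ are $3$-connected. The lift $N_j\to Z_j$ extends over $C_j$, because $C_j$ is obtained from $N_j$ by attaching $2$-cells and $Z_j\to Z$ is a covering.

Put $W_j=C_j\cup Y_j$. This is a bordism over $Z_j$ from $N_j^-$ to $N_j'$. The $2$-cells of $C_j$ are attached along loops which are contractible in $Y_j$, so $\pi_1(W_j)=\pi_1(Y_j)$. By the choice of the disks:
\begin{enumerate}[$\triangleright$]
\item $\pi_1(N_j^-)\to\pi_1(W_j)$ is bijective;
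\item $\pi_1(N_j')\to\pi_1(W_j)$ is surjective;
\item $\pi_2(N_j^-)\to\pi_2(Z_j)=\pi_2(Z)$ is surjective.
\end{enumerate}

\smallskip
\emph{Step 3: matching the boundaries.}
The cokernel of $\pi_2(N_j^-)\to\pi_2(W_j)$ is $\pi_2(W_j,N_j^-)$. By the Hurewicz theorem it is the lowest relative homology group of the universal coverings. Hence it is finitely generated over $\Z[\pi_1(W_j)]$.

We represent generators by $2$-spheres in $W_j$. After adding classes from $\pi_2(N_j^-)$, we may assume that these spheres are nullhomotopic in $Z_j$. We make them disjointly embedded and perform surgery on them. As $n\ge6$, this leaves $\pi_1(W_j)$ unchanged and divides $\pi_2(W_j)$ by the submodule which they generate. Afterwards $(W_j,N_j^-)$ is $2$-connected and $(W_j,N_j')$ is $1$-connected.

By Lemma~\ref{handles}~(i), the manifold $M^+=M^-\cup\bigsqcup_jW_j$ arises from $M^-$ by attaching handles with indices in $\{3,\dots,n-2\}$. Theorem~\ref{surgery}~(b) gives
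\begin{equation}\label{two}
\RR(M^-)\simeq\RR(M^+).
\end{equation}
The map $M^+\to Z$ is still $2$-connected. We have $\partial M^+=\partial M'$, and $V$ is a bordism over $Z$ from $M^+$ to $M'$ relative to this boundary.

\smallskip
\emph{Step 4: matching the interiors.}
By surgeries in its interior we make $V$ connected and $\pi_1(V)\to\pi_1(Z)$ bijective. Finitely many surgeries suffice, since $\pi_1(Z)=\pi_1(M)$ is finitely presented. Both $\pi_2(M^+)$ and $\pi_2(M')$ surject onto $\pi_2(Z)$. So, as in Step~3, surgeries on $2$-spheres make the pairs $(V,M^+)$ and $(V,M')$ $2$-connected.

By Lemma~\ref{handles}~(ii), $M'$ is then obtained from $M^+$ by interior surgeries on spheres of dimensions between $2$ and $n-3$. Theorem~\ref{surgery}~(a) gives $\RR(M^+)\simeq\RR(M')$. Together with \eqref{one} and \eqref{two}, this proves the theorem.
\end{proof}

\begin{remark}
By \cite[Cor.~4.3]{BH}, the weak homotopy type of $\RR(M)$ is unchanged if the condition $H\ge0$ is replaced by any of $H>0$, $H=0$, $\II>0$, $\II\ge0$, $\II=0$, or by the condition that the doubled metric be smooth. Theorem~\ref{bordism} and the corollaries below therefore hold for each of these boundary conditions.
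\end{remark}

\section{Applications}\label{sec:appl}

\subsection{One-connected pairs}

The pair $(M,\partial M)$ is $1$-connected if $\partial M$ is nonempty and connected and $\pi_1(\partial M)\to\pi_1(M)$ is surjective. In this case $k=1$ and $Z_1=Z$. Since $\Omega_n(Z,Z)=0$, Theorem~\ref{bordism} gives the following.

\begin{corollary}\label{oneconn}
Among compact $n$-manifolds $M$ with $n\ge6$ and $(M,\partial M)$ $1$-connected, the weak homotopy type of $\RR(M)$ depends only on the tangential $2$-type of $M$. Among those which are spin, it depends only on $\pi_1(M)$. \qed
\end{corollary}

The tangential $2$-type of a simply connected manifold is $B\mathrm{Spin}$ or $BSO$. So only two spaces occur in each dimension.

\begin{corollary}\label{simply}
Let $M$ be compact and simply connected, of dimension $n\ge6$, with nonempty connected boundary.
\begin{enumerate}[(a)]
\item If $M$ is spin, then $\RR(M)\simeq\RR(D^n)$.
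\item If $M$ is not spin, then $\RR(M)\simeq\RR(E)$, where $E$ is the nontrivial linear $D^{n-2}$-bundle over $S^2$. \qed
\end{enumerate}
\end{corollary}

Part (a) applies, for example, to the complement of a ball in any closed simply connected spin manifold, whether or not that manifold admits positive scalar curvature.

\subsection{The shape of a hole}

Complements of small holes are the basic examples in the discussion of $K$-area in \cite[Sec.~2.2]{BH}. In high dimensions their spaces of metrics do not depend on the hole, in the following sense.

\begin{corollary}
Let $X$ be a closed connected manifold of dimension $n\ge6$, and let $D\subset X$ be an embedded closed $n$-disk. Let $U\subset\mathring D$ be a smooth regular neighborhood of a connected finite complex of dimension at most $n-3$. Then
\[
\RR(X\setminus\mathring U)\simeq\RR(X\setminus\mathring D).
\]
\end{corollary}

\begin{proof}
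By general position, the inclusions of both manifolds into $X$ are $2$-connected, and both boundaries are connected. The boundaries lie in $D$. So both manifolds have the type given by the tangential $2$-type $Z$ of $X$ and its universal covering $Z_1$. The bordism $Y_1=D\setminus\mathring U$ between the boundaries lifts to $Z_1$. Thus $V=(X\setminus\mathring U)\times[0,1]$ is of the form \eqref{V}, and Theorem~\ref{bordism} applies.
\end{proof}

\subsection{Several boundary components}

\begin{corollary}\label{several}
Among compact simply connected spin manifolds $M$ of dimension $n\ge6$ with boundary components $N_1,\dots,N_k$, $k\ge1$, the weak homotopy type of $\RR(M)$ depends only on the classes $[N_1],\dots,[N_k]\in\Omega^{\mathrm{Spin}}_{n-1}$.
\end{corollary}

\begin{proof}
Here $Z_j=Z=B\mathrm{Spin}$. The sum map $\bigoplus_j\Omega_n^{\mathrm{Spin}}\to\Omega_n^{\mathrm{Spin}}$ is surjective. By the long exact sequence, the boundary map $\Omega_n(Z,\bigsqcup_jZ_j)\to\bigoplus_j\Omega_{n-1}^{\mathrm{Spin}}$ is injective.
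\end{proof}

We finish by showing that these spaces can have a rich topology although $M$ is simply connected. We need two known results.
\begin{enumerate}[$\triangleright$]
\item Let $N$ be a closed spin manifold of dimension $d\ge6$ with a metric $\gamma_0$ of positive scalar curvature. Then the index difference $\pi_m(\RR(N),\gamma_0)\to KO_{m+d+1}$ is nonzero whenever its target is nonzero \cite[Thm.~A]{BERW}. By its definition, it vanishes on families which can be contracted through metrics with invertible Dirac operator.
\item If a compact spin manifold has $\scal\ge0$ and $H>0$, then the Dirac operator of its boundary is invertible. This follows from the eigenvalue estimate of Hijazi, Montiel and Zhang \cite{HMZ}.
\end{enumerate}

\begin{corollary}
Let $M$ be a compact simply connected spin manifold of dimension $n\ge7$ with exactly two boundary components, both spin nullbordant. Then, for a suitable base point, $\pi_m(\RR(M))$ is nontrivial for all $m\ge0$ with $m+n\equiv0,1,2,4 \pmod 8$.
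\end{corollary}

\begin{proof}
By Corollary~\ref{several} we may assume that $M=S^{n-1}\times[0,1]$. Choose a family $\gamma\colon S^m\to\RR(S^{n-1})$, based at the round metric, with nonzero index difference in $KO_{m+n}$. Suppose that $\xi\mapsto\gamma(\xi)+dt^2$ extends to a map $D^{m+1}\to\RR(M)$.

By \cite[Prop.~3.8]{BH}, a compact family in $\RR(M)$ can be deformed to one with $H>0$ without changing the induced metrics on the boundary. We do this and restrict to $S^{n-1}\times\{0\}$. The result extends $\gamma$ over $D^{m+1}$ by metrics with invertible Dirac operator. This contradicts the choice of $\gamma$.
\end{proof}

The boundary components of $M$ need not admit positive scalar curvature themselves. For example, they may both be tori with bounding spin structures.

\begin{thebibliography}{99}

\bibitem{ADH} B.~Ammann, M.~Dahl, E.~Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. \textbf{94} (2013), 1--58.

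\bibitem{BH} C.~B\"ar, B.~Hanke, \emph{Boundary conditions for scalar curvature}, in: Perspectives in scalar curvature, Vol.~2, World Scientific, 2023; arXiv:2012.09127.

\bibitem{BERW} B.~Botvinnik, J.~Ebert, O.~Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature}, Invent. Math. \textbf{209} (2017), 749--835.

\bibitem{Ch} V.~Chernysh, \emph{On the homotopy type of the space $\mathcal R^+(M)$}, arXiv:math/0405235.

\bibitem{EF} J.~Ebert, G.~Frenck, \emph{The Gromov--Lawson--Chernysh surgery theorem}, Bol. Soc. Mat. Mex. \textbf{27} (2021).

\bibitem{F} G.~Frenck, \emph{The doubling conjecture for positive scalar curvature}, arXiv:2604.12901.

\bibitem{GL} M.~Gromov, H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem{HMZ} O.~Hijazi, S.~Montiel, X.~Zhang, \emph{Dirac operator on embedded hypersurfaces}, Math. Res. Lett. \textbf{8} (2001), 195--208.

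\bibitem{LM} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984), 399--419.

\bibitem{SY} R.~Schoen, S.-T.~Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) \textbf{3} (1971), 597--604.

\bibitem{W1} M.~Walsh, \emph{Cobordism invariance of the homotopy type of the space of positive scalar curvature metrics}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2475--2484.

\bibitem{W2} M.~Walsh, \emph{The space of positive scalar curvature metrics on a manifold with boundary}, New York J. Math. \textbf{26} (2020), 853--930.

\bibitem{Yam} \emph{The space of psc metrics with Yamabe positive boundary}, preprint, arXiv:2612.13443.

\end{thebibliography}

\end{document}
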